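\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diam}{\operatorname{diam}}

\title{Mean value properties of harmonic functions\\ on fractals without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We construct a canonical nested family of connected open mean value neighborhoods at every point of every p.c.f.\ self-similar set with a regular harmonic structure and a self-similar measure. We do the same on every doubling space with sub-Gaussian heat kernel estimates, including the Sierpinski carpets. The means over these sets recover $\Delta u$ whenever $\Delta u$ is continuous. On p.c.f.\ sets, neighborhoods with both properties, not necessarily connected, exist for every nonatomic measure of full support. We also show that the asymptotic formula fails on the hexagasket for the neighborhoods of Qiu and Strichartz, which answers a question of theirs.

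\medskip
\noindent\textbf{Keywords.} Mean value property, harmonic function, Laplacian, p.c.f.\ fractal, Sierpinski carpet, obstacle problem.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)} 28A80, 31C25, 35R35.

\section{Introduction}

In Euclidean space the average of a harmonic function over a ball is its value at the center. For a general smooth function, the difference between the two, divided by the square of the radius, tends to a multiple of the Laplacian. On a fractal $K$ with a measure $\mu$, metric balls do not usually have these properties, and one has to find sets to replace them. Write
\[
M_B(u)=\frac1{\mu(B)}\int_Bu\,d\mu .
\]
A neighborhood $B$ of $x$ is a \emph{mean value neighborhood} if $M_B(h)=h(x)$ for all harmonic $h$. The number $c_B=M_B(v)-v(x)$, where $\Delta v=1$, is then independent of the choice of $v$. One asks for mean value neighborhoods shrinking to $x$ along which
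\begin{equation}\label{goal}
\frac{M_B(u)-u(x)}{c_B}\longrightarrow\Delta u(x).
\end{equation}

Qiu and Strichartz \cite{QS} constructed such neighborhoods $B_k(x)$ on the Sierpinski gasket. They proved that $c_{B_k(x)}\asymp5^{-k}$ and that \eqref{goal} holds when $\Delta u$ is H\"older continuous. They also constructed mean value neighborhoods on p.c.f.\ fractals with three boundary points, full Dihedral-3 symmetry and equal weights, and asked how far the estimate of $c_B$ and \eqref{goal} extend to that class. Qiu, Wu and Yao \cite{QWY} treated the tetrahedral gasket. These constructions rely on symmetry and on the finite dimension of the space of harmonic functions.

We remove both restrictions. Let $K$ be a p.c.f.\ set with any regular harmonic structure and any self-similar measure, or a doubling space with sub-Gaussian heat kernel estimates. For every $x$ and all small $t$ we obtain a connected open mean value neighborhood $B_t(x)$ of measure $t$. These sets increase with $t$ and are characterized by the mean value inequality for subharmonic functions (Theorem \ref{main}). Formula \eqref{goal} holds with no H\"older condition (Theorem \ref{asym}), and on p.c.f.\ sets it characterizes the domain of the Laplacian (Theorem \ref{conv}). Under the heat kernel estimates, and in particular on all the fractals considered in \cite{QS}, we determine the size of $B_t(x)$ and of $c_B$ up to constants (Theorem \ref{size}). On p.c.f.\ sets, if connectedness is not required, the measure can be any nonatomic measure of full support (Theorem \ref{any}).

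The question of Qiu and Strichartz thus has a positive answer if the neighborhoods may be chosen afresh. For the neighborhoods defined in \cite{QS} the answer is negative: on the hexagasket their constant $c_B$ takes both signs, and \eqref{goal} fails on a residual set (Theorem \ref{hex}).

Our sets come from an obstacle problem. This idea belongs to the theory of quadrature domains and partial balayage \cite{Sa,GR}. Caffarelli \cite{Ca} and Blank and Hao \cite{BH} used it for divergence form operators, and we follow their scheme of nondegeneracy, growth and porosity. Armstrong and Blank \cite{AB} proved the corresponding uniqueness theorem. Bou-Rabee and Gwynne \cite{BG} constructed mean value sets for the Liouville measure in the plane. Freiberg, Heizmann, Kaiser and Sava-Huss \cite{FHKS} studied the obstacle problem with bounded sources on the standard Sierpinski gasket, and showed that its free boundary is a null set. As is stressed in \cite{BG}, solving the obstacle problem is not the difficulty. One must show that the resulting sets shrink to $x$ and that their boundaries carry no mass. We do this without explicit barriers and, in the p.c.f.\ case, without volume doubling. The use of hitting probabilities in Lemma \ref{nondeg} is in the spirit of \cite{BG}.

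Section 2 collects the facts we need. Sections 3 and 4 treat harmonic functions and general functions respectively. Section 5 deals with arbitrary measures on p.c.f.\ sets, and Section 6 with the hexagasket.

\section{Analysis on fractals}

Let $(K,d)$ be a connected metric space with more than one point, whose closed balls are compact. Let $\mu$ be a Radon measure of full support and $\mathcal E$ a strongly local regular Dirichlet form on $L^2(K,\mu)$. We write $D(y,r)$ for the open ball and $m(y,r)$ for its measure. Except in Section 5, we assume one of the following.

\begin{itemize}
\item[(A)] $K$ is a p.c.f.\ self-similar set generated by $F_1,\dots,F_N$, with boundary $V_0$. The form $\mathcal E$ comes from a regular harmonic structure with weights $0<r_i<1$, $d$ is the effective resistance metric, and $\mu$ is a self-similar probability measure with arbitrary weights $\mu_i>0$. See \cite{Ki1,Str}.
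\item[(B)] $\mu$ is doubling, and for some $\beta\ge2$ there is a heat kernel such that, for all $s>0$,
\[
p_s(y,z)\le\frac{C}{m(y,s^{1/\beta})}\exp\Big(-c\Big(\frac{d(y,z)^\beta}{s}\Big)^{\frac1{\beta-1}}\Big),
\]
and $p_s(y,z)\ge c/m(y,s^{1/\beta})$ whenever $d(y,z)\le cs^{1/\beta}$.
\end{itemize}

In case (A) the measure need not be doubling. For a word $\omega$ we write $K_\omega=F_\omega(K)$ for the cell, and $r_\omega,\mu_\omega$ for the products of the weights. Case (B) includes the generalized Sierpinski carpets in every dimension \cite{BB} and the gasket with the Kusuoka measure \cite{Ki2}. In case (B), connectedness and doubling give $\kappa>0$ with
\begin{equation}\label{rd}
m(y,\lambda r)\le C\lambda^\kappa m(y,r)\qquad(0<\lambda\le1,\ r<\diam K).
\end{equation}
In both cases $\mu$ has no atoms.

There is an associated conservative diffusion $(X_s,\PP_y)$ starting from every point; in case (A) it is reflected at $V_0$. Let $\tau_O$ be its exit time from an open set $O$, and $T_z$ its hitting time of a point $z$. Put
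\[
H_Ou(y)=\E_yu(X_{\tau_O}),\qquad G_Of(y)=\E_y\int_0^{\tau_O}f(X_s)\,ds .
\]
There are constants $r_*,c,C>0$, $0<\delta<1$ and $\gamma\ge\beta\ge1$ for which the following standard facts hold. An open set is called \emph{small} if it lies in a ball of radius $4r_*$, and $D=D(y,r)$ with $r\le4r_*$.

\begin{itemize}
\item[(P1)] If $O$ is small, then $G_Of(y)=\int g_O(y,z)f(z)\,d\mu(z)$ for all $y$. The Green's function $g_O\ge0$ is symmetric, vanishes off $O\times O$, is continuous on $O\times O$ away from the diagonal, and is bounded on $\{d(y,z)\ge\varepsilon\}$ for each $\varepsilon>0$. If $f$ is bounded, then $G_Of$ is bounded and is continuous on $O$.
\item[(P2)] $\E_y\tau_D\ge cr^\gamma$, and $\E_z\tau_D\le Cr^\beta$ for all $z$. In case (A), $\beta=1<\gamma$. In case (B), $\gamma=\beta$ is the exponent in the heat kernel estimate.
\item[(P3)] If $h=H_D\varphi$ with $\varphi\ge0$ bounded, then $h(y)\le Ch(z)$ for $z\in D(y,\delta r)$.
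\item[(P4)] In case (A), $g_D\le2r$, and for $z\in D(y,\delta r)$ we have $g_D(y,z)\ge cr$ and $\PP_y(T_z<\tau_D)\ge\frac12$. In case (B),
\[
g_D(y,z)\ge\frac{cr^\beta}{m(y,r)}\ \text{ if }0<d(y,z)<\delta r,\qquad
g_D(y,z)\le\frac{Cr^\beta}{m(y,r)}\ \text{ if }d(y,z)\ge \frac r8 .
\]
\end{itemize}

For case (B) see \cite{GT,GH} and \cite[Section 2]{KM}; the statements about $g_O$ follow by integrating in time the continuous heat kernel of the killed process.

We recall how these facts arise in case (A). By \cite{Ki3}, for every open $O\ne K$ the function $g_O$ is continuous on $K\times K$ and independent of $\mu$. Moreover, $g_O(z,z)$ is the resistance between $z$ and $K\setminus O$, and
\[
|g_O(y,z)-g_O(y,z')|\le d(z,z'),\qquad \PP_y(T_z<\tau_O)=\frac{g_O(y,z)}{g_O(z,z)}\quad(z\in O).
\]
This gives (P1) and $g_D\le2r$. Partition $K$ into cells with $r_\omega\asymp\varepsilon r$, for a small fixed $\varepsilon$. Take the piecewise harmonic spline equal to $1$ at the vertices of one cell containing $y$ and to $0$ at the other vertices. It vanishes off $D$ and has energy at most $C/r$, since each cell has a bounded number of neighbors. Hence $g_D(y,y)\ge cr$. The displayed relations now give (P4), and also $\PP_z(T_y<\tau_D)\ge\frac12$ for $z\in D(y,\delta r)$, which gives (P3). Finally, $D(y,\delta r)$ contains a cell with $r_\omega\asymp r$, and $\mu_\omega\ge r_\omega^a$ for $a=\max_i\log\mu_i/\log r_i$. So (P2) follows from (P4), with $\gamma=1+a$.

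If $\mu_i=r_i^\alpha$ for all $i$, then $m(y,r)\asymp r^\alpha$, and (P2), (P4) also hold in the form stated for (B), with $\beta=\gamma=\alpha+1$. Our proofs in case (B) use only doubling and (P1)--(P4), so they apply to these measures too.

Let $\Omega$ be open, $u\in C(\Omega)$, and $f$ a bounded Borel function. We write $\Delta u=f$ in $\Omega$ if Dynkin's formula
\begin{equation}\label{dyn}
u=H_Ou-G_Of\quad\text{on }O
\end{equation}
holds for all small $O$ with $\overline O\subset\Omega$. Continuous weak solutions satisfy \eqref{dyn}. In particular, in case (A) it holds on $K\setminus V_0$ for every $u\in\dom\Delta$. We call $u$ \emph{harmonic} if $\Delta u=0$, and \emph{subharmonic} if $u(X_{s\wedge\tau_O})$ is a submartingale for all such $O$ and all starting points in $O$. The latter holds when $\Delta u\ge0$. If $\Omega$ is small and $u\in C(\overline\Omega)$, then by exhaustion and continuity of paths both properties extend to $O=\Omega$.

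We need three classical facts from potential theory.

\begin{lemma}\label{pot}
Let $U$ be small (or, in case (A), any open set other than $K$), and let $x\in U$.

(a) If $O\subset U$ is open and $x\notin\partial O$, then for $y\in O\setminus\{x\}$
\[
g_U(x,y)=g_O(x,y)+\E_yg_U(x,X_{\tau_O}).
\]

(b) Let $e=ag_U(x,\cdot)+G_U\varphi$, where $a\ge0$, and let $\varphi,\rho\ge0$ be bounded functions on $U$. If $G_U\rho\le e$ a.e.\ on $\{\rho>0\}$, then $G_U\rho\le e$ on $U\setminus\{x\}$.

(c) If $\nu$ is a finite signed measure on $U$ and $\int G_U\varphi\,d\nu=0$ for all bounded $\varphi$, then $\nu=0$.
\end{lemma}

\begin{proof}
(a) The strong Markov property gives $G_U=G_O+H_OG_U$. So for fixed $y$ the identity holds for almost every $x$. By (P1), both sides are continuous in $x$ on $U\setminus(\partial O\cup\{y\})$.

(b) Let $F$ be a compact subset of $\{\rho>0,\ G_U\rho\le e\}\setminus\{x\}$, and let $O=U\setminus F$. Then $G_U(\rho1_F)\le e$ on $F$. On $O\setminus\{x\}$, part (a) gives $G_U(\rho1_F)=H_OG_U(\rho1_F)\le H_Oe\le e$. Let $F$ increase to a subset of full measure in $\{\rho>0\}$.

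(c) Let $R_\lambda$ be the resolvent of the process killed on leaving $U$, and let $\psi\in C_c(U)$. Then $\lambda R_\lambda\psi=G_U(\lambda\psi-\lambda^2R_\lambda\psi)$ tends to $\psi$ boundedly and pointwise as $\lambda\to\infty$. Hence $\int\psi\,d\nu=0$.
\end{proof}

\section{Mean value property of harmonic functions}

Fix $x\in K$ and put $U=D(x,r_*)$. The plan is to spread a mass $t$, placed at $x$, into a density $\rho\le1$, and then to show that $\rho$ is the indicator function of a small neighborhood of $x$.

\begin{lemma}\label{obst}
For each $t>0$ there is a Borel function $\rho:U\to[0,1]$ such that
\[
w=w_t=tg_U(x,\cdot)-G_U\rho
\]
is nonnegative on $K\setminus\{x\}$, and $\rho=1$ a.e.\ on $\{w>0\}$. Moreover, if $t'\ge t$, $0\le\sigma\le1$, and $w'=t'g_U(x,\cdot)-G_U\sigma$ is nonnegative a.e., then $w\le w'$ on $K\setminus\{x\}$.
\end{lemma}

\begin{proof}
Consider
\[
J(\rho)=\frac12\int\rho\,G_U\rho\,d\mu-t\int g_U(x,\cdot)\rho\,d\mu
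\]
on the weakly compact convex set $\{0\le\rho\le1\}\subset L^2(U)$. The operator $G_U$ is bounded and nonnegative definite, and $g_U(x,\cdot)\in L^1$. So $J$ is convex and norm continuous on this set, and it has a minimizer $\rho$. The first variation gives $\int w(\sigma-\rho)\,d\mu\le0$ for all $0\le\sigma\le1$. Hence $\rho=1$ a.e.\ on $\{w>0\}$ and $\rho=0$ a.e.\ on $\{w<0\}$. By Lemma \ref{pot}(b), $w\ge0$.

For the second statement, write
\[
w'-w=(t'-t)g_U(x,\cdot)+G_U(\rho-\sigma)_+-G_U(\sigma-\rho)_+ .
\]
On $\{\sigma>\rho\}$ we have $\rho<1$, so $w=0\le w'$ a.e.\ there. Apply Lemma \ref{pot}(b) again.
\end{proof}

In particular, $w_t$ is uniquely determined and increases with $t$. It vanishes off $U$.

\begin{definition}
We set $B_t(x)=\{x\}\cup\{w_t>0\}$, and $R_t(x)=\sup\{d(x,y):y\in B_t(x)\}$.
\end{definition}

We abbreviate these to $B$ and $R$. By Lemma \ref{pot}(a), for every open $O\subset U$ with $x\notin\partial O$,
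\begin{equation}\label{star}
w=tg_O(x,\cdot)-G_O\rho+H_Ow\quad\text{on }O\setminus\{x\}.
\end{equation}
Call a function $W$ a \emph{solution} in an open set if it is continuous and nonnegative there and $\Delta W=\sigma$, where $0\le\sigma\le1$ and $\sigma=1$ a.e.\ on $\{W>0\}$. By \eqref{star}, $w$ is a solution in $U\setminus\{x\}$. The next two lemmas concern arbitrary solutions.

\begin{lemma}\label{nondeg}
There is $c_1>0$ such that if $W$ is a solution in $D(y,r)$, $r\le r_*$, and $W(y)>0$, then $\sup_{D(y,r)}W\ge c_1r^\gamma$.
\end{lemma}

\begin{proof}
We first prove a decay estimate.

\smallskip
\noindent\textbf{Claim.} \emph{There are $a>0$ and $0<\theta<1$ with the following property. Let $D=D(z,s)$, $s\le r_*$. If $W$ is a solution near $\overline D$ and $W\le M\le as^\gamma$ on $\overline D$, then $W(z)\le\theta M$.}
\smallskip

We may assume $W(z)>0$. Put $O=D\cap\{W>0\}$ and $p=\PP_z(\tau_O<\tau_D)$. On the event $\tau_O<\tau_D$ we have $W(X_{\tau_O})=0$. So \eqref{dyn} gives
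\[
W(z)+\E_z\tau_O=H_OW(z)\le(1-p)M .
\]
In particular $\E_z\tau_O\le as^\gamma$, and it remains to bound $p$ from below. In case (B), (P2) and the strong Markov property give
\[
cs^\beta\le\E_z\tau_D\le\E_z\tau_O+pCs^\beta\le(a+pC)s^\beta ,
\]
so $p\ge c/(2C)$ if $a=c/2$. In case (A), take $a<c\delta^\gamma$. Then $\E_z\tau_O<\E_z\tau_{D(z,\delta s)}$ by (P2), so $D(z,\delta s)$ is not contained in $O$. It therefore contains a zero $z'$ of $W$, and $p\ge\PP_z(T_{z'}<\tau_D)\ge\frac12$ by (P4). This proves the claim.

Now let $M=\sup_{D(y,r)}W$, which we may assume finite, and put $s_j=(\theta^jM/a)^{1/\gamma}$ for $j\ge0$. Suppose that $\sum_js_j<r$. By the claim and induction,
\[
W\le\theta^jM\quad\text{on }D(y,r-s_0-\dots-s_{j-1})
\]
for every $j$. This forces $W(y)=0$, a contradiction. Hence $\sum_js_j\ge r$, that is, $M\ge a(1-\theta^{1/\gamma})^\gamma r^\gamma$.
\end{proof}

\begin{lemma}\label{hole}
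There is $c_2>0$ such that if $W$ is a solution in $D(y,3r)$, $r\le r_*$, then $D(y,3r)$ contains a ball of radius $c_2r^{\gamma/\beta}$ on which $W$ is either identically zero or strictly positive.
\end{lemma}

\begin{proof}
Let $s=\varepsilon r^{\gamma/\beta}$, where the constant $\varepsilon$ is small enough that $s\le r$. If $W=0$ on $D(y,r)$, take the ball $D(y,\delta s)$. Otherwise Lemma \ref{nondeg} gives $z\in D(y,2r)$ with $W(z)\ge c_1r^\gamma/2$. Put $D=D(z,s)$ and $h=H_DW=W+G_D\sigma$, where $\sigma=\Delta W$. If $W$ had a zero $z'\in D(z,\delta s)$, then (P3) and (P2) would give
\[
W(z)\le h(z)\le Ch(z')=CG_D\sigma(z')\le C^2\varepsilon^\beta r^\gamma .
\]
This is impossible for small $\varepsilon$. So $W>0$ on $D(z,\delta s)$.
\end{proof}

We return to $w$ and locate the set $B$.

\begin{lemma}\label{loc}
(a) There is $c_3>0$ such that if $s\le r_*$ and $m(x,s)\le c_3t$, then
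\[
w\ge\tfrac t2\,g_{D(x,s)}(x,\cdot)>0\quad\text{on }D(x,\delta s)\setminus\{x\}.
\]

(b) The set $B$ is open and connected, and $w\le tg_{D(x,2R)}(x,\cdot)$.

(c) In case (A), $R^{\gamma-1}\le Ct$. In case (B), $m(x,2R)\le Ct$.
\end{lemma}

\begin{proof}
(a) Let $O=D(x,s)$ and $y\in D(x,\delta s)\setminus\{x\}$. In both cases (P2) and (P4) give $G_O1(y)\le Cm(x,s)g_O(x,y)$. By \eqref{star}, $w(y)\ge(t-Cm(x,s))g_O(x,y)$.

(b) Since $\mu(\{x\})=0$, part (a) shows that $x$ is an interior point of $B$. As $w$ is continuous on $U\setminus\{x\}$, the set $B$ is open, and $0<R\le r_*$. Suppose $B$ is the union of disjoint open sets $O$ and $O'$, with $x\in O'$. Then $\partial O$ misses $B$, so \eqref{star} gives $w=-G_O\rho\le0$ on $O$. Thus $O$ is empty.

Next take $O=U\cap D(x,2R)$. Since $w=0$ off $O$, \eqref{star} and Lemma \ref{pot}(a) give $w\le tg_O(x,\cdot)\le tg_{D(x,2R)}(x,\cdot)$.

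(c) By connectedness there is $y\in B$ with $d(x,y)=R/2$. The ball $D(y,R/4)$ lies in $U\setminus D(x,R/4)$. Lemma \ref{nondeg} and part (b) give
\[
c_1(R/4)^\gamma\le t\sup\{g_{D(x,2R)}(x,z):d(x,z)\ge R/4\}.
\]
Now use the upper bounds in (P4).
\end{proof}

It follows that $R_t(x)\to0$ as $t\to0$, uniformly in $x$ if $K$ is compact. Choose $t_0>0$, independent of $x$ if $K$ is compact, so that $R_t(x)<r_*$ for $t<t_0$. From now on $0<t<t_0$, so that $\overline B\subset U$.

\begin{lemma}\label{null}
We have $\mu(\partial B)=0$ and $\rho=1_B$ a.e.
\end{lemma}

\begin{proof}
The boundary $\partial B$ is a compact subset of $U\setminus\{x\}$. It misses every open set on which $w$ is identically zero or strictly positive.

In case (B) we have $\gamma=\beta$. By Lemma \ref{hole}, for $y\in\partial B$ and all small $r$, the ball $D(y,3r)$ contains a ball of radius $c_2r$ that misses $\partial B$. By doubling, $y$ is not a density point of $\partial B$. The Lebesgue density theorem gives $\mu(\partial B)=0$.

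In case (A) we apply Lemma \ref{hole} at one fixed scale. Fix a ball $D(y,3r)\subset K\setminus V_0$ with $r\le r_*$. Choose $n$ so that all cells of level $n$ have diameter less than $c_2r^{\gamma/\beta}$. Let $K_\omega$ be any cell contained in $U\setminus\{x\}$. By the scaling of the Laplacian,
\[
W=(r_\omega\mu_\omega)^{-1}\,w\circ F_\omega
\]
is a solution in $K\setminus V_0$. The ball that Lemma \ref{hole} provides for $W$ contains a cell of level $n$, and the image of this ball under $F_\omega$ is open in $K$. So $K_\omega$ has a subcell of level $|\omega|+n$ that misses $\partial B$. Repeating this in the remaining subcells, we obtain
\[
\mu(\partial B\cap K_\omega)\le\big(1-(\min_i\mu_i)^n\big)^j\mu_\omega\qquad\text{for all }j.
\]
Finitely many such cells cover $\partial B$, so $\mu(\partial B)=0$.

Finally, let $O=U\setminus\overline B$. Then \eqref{star} gives $G_O\rho=0$ on $O$, so $\int\rho\,G_O1\,d\mu=0$. Since $G_O1>0$ on $O$, we get $\rho=0$ a.e.\ on $O$. We already know that $\rho=1$ a.e.\ on $B$.
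\end{proof}

\begin{lemma}\label{ident}
Put $\Lambda(u)=\int_Bu\,d\mu-tu(x)$. For all bounded Borel functions $\varphi,\psi$,
\[
\Lambda(G_B\varphi)=-\int_Bw\varphi\,d\mu,\qquad\Lambda(H_B\psi)=0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{null} and \eqref{star} with $O=B$,
\[
w=tg_U(x,\cdot)-G_U1_B=tg_B(x,\cdot)-G_B1\quad\text{on }K\setminus\{x\}.
\]
By symmetry of the Green's functions, $\Lambda(G_U\varphi)=\Lambda(G_B\varphi)=-\int_Bw\varphi\,d\mu$. Subtracting, we get $\Lambda(H_BG_U\varphi)=0$. The functional $\psi\mapsto\Lambda(H_B\psi)$ is a finite signed measure on $\partial B\subset U$, so it vanishes by Lemma \ref{pot}(c).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Assume (A) or (B), and let $x\in K$. The sets $B_t(x)$, $0<t<t_0$, have the following properties.
\begin{itemize}
\item[(a)] $B_t(x)$ is a connected open neighborhood of $x$, with $\mu(B_t(x))=t$ and $\mu(\partial B_t(x))=0$.
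\item[(b)] $B_t(x)$ increases with $t$, and $\diam B_t(x)\to0$ as $t\to0$.
\item[(c)] If $u$ is continuous on the closure of $B_t(x)$ and subharmonic in $B_t(x)$, then
\[
u(x)\le M_{B_t(x)}(u).
\]
Equality holds if $u$ is harmonic in $B_t(x)$.
\item[(d)] Any open set of measure $t$ that contains $x$, has closure in $D(x,r_*)$ and has property (c) agrees with $B_t(x)$ up to a null set.
\end{itemize}
\end{theorem}

\begin{proof}
Taking $\psi=1$ in Lemma \ref{ident} gives $\mu(B)=t$. The rest of (a) and (b) follows from Lemmas \ref{obst}, \ref{loc} and \ref{null}.

(c) If $u$ is harmonic, then $u=H_Bu$ and $\Lambda(u)=0$. Let $u$ be subharmonic, put $e=H_Bu-u$, and let $P_s^B$ be the semigroup of the process killed on leaving $B$. For $y\in B$,
\[
e(y)-P^B_se(y)=\E_yu(X_{s\wedge\tau_B})-u(y).
\]
The right side is nonnegative and tends to $0$ as $s\to0$. So $\varphi_s=(e-P_s^Be)/s$ is nonnegative and bounded, and
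\[
G_B\varphi_s=\frac1s\int_0^sP^B_{s'}e\,ds'\longrightarrow e
\]
boundedly and pointwise on $B$. By Lemma \ref{ident},
\[
\Lambda(u)=-\Lambda(e)=\lim_{s\to0}\int_Bw\varphi_s\,d\mu\ge0 .
\]

(d) Let $B'$ be such a set, and put $w'=tg_U(x,\cdot)-G_U1_{B'}$. Let $\varphi$ be bounded on $U$ and nonnegative on $B'$. Then $u=-G_U\varphi$ is continuous on $U$ and subharmonic in $B'$, so
\[
\int w'\varphi\,d\mu=\int_{B'}u\,d\mu-tu(x)\ge0 .
\]
Hence $w'\ge0$ a.e.\ on $B'$, and $w'=0$ a.e.\ off $B'$. Lemma \ref{obst} gives $w\le w'$, so $\mu(B\setminus B')=0$. The two sets have the same measure, and (d) follows.
\end{proof}

\noindent\textbf{Remark.} By (d), for small $t$ and up to null sets, $B_t(x)$ does not depend on $r_*$ and respects every symmetry of the structure. In case (A) we likewise have $F_\omega(B_t(x))=B_{\mu_\omega t}(F_\omega x)$, up to a null set, for $x\notin V_0$ and small $t$.

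\section{Mean value property of general functions}

Let $B=B_t(x)$, and suppose that $u\in C(\overline B)$ and $\Delta u=f$ in $B$. Then $u=H_Bu-G_Bf$, so Lemma \ref{ident} gives the exact formula
\begin{equation}\label{exact}
M_B(u)-u(x)=\frac1t\int_Bw_tf\,d\mu .
\end{equation}
Taking $f=1$, we obtain
\begin{equation}\label{cB}
c_B=\frac1t\int_Bw_t\,d\mu>0 .
\end{equation}
We first determine the size of this constant.

\begin{theorem}\label{size}
Assume (B), or assume (A) with $\mu_i=r_i^\alpha$ and put $\beta=\alpha+1$. Let $B=B_t(x)$ and $R=R_t(x)$, where $0<t<t_0$. Then
\[
D(x,cR)\subset B\subset D(x,2R),\qquad m(x,R)\asymp t,\qquad c_B\asymp R^\beta ,
\]
with constants independent of $x$ and $t$.
\end{theorem}

\begin{proof}
By Lemma \ref{loc}(c), $t=\mu(B)\le m(x,2R)\le Ct$, so $m(x,R)\asymp t$ by doubling. By \eqref{rd} there is a constant $0<\lambda<1$ such that $s=\lambda R$ satisfies $m(x,s)\le c_3t$. Lemma \ref{loc}(a) gives $D(x,\delta s)\subset B$. Together with \eqref{cB}, (P4) and doubling, it also gives
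\[
c_B\ge\frac12\int_{D(x,\delta s)}g_{D(x,s)}(x,\cdot)\,d\mu\ge cs^\beta\,\frac{m(x,\delta s)}{m(x,s)}\ge c'R^\beta .
\]
In the other direction, Lemma \ref{loc}(b) and (P2) give $c_B\le\E_x\tau_{D(x,2R)}\le CR^\beta$.
\end{proof}

\noindent\textbf{Remark.} Suppose that all $r_i=r$ and all $\mu_i=1/N$, as in \cite[Section 5]{QS}, but with no assumption on symmetry or on the number of boundary points. For $t=N^{-k}$ the theorem gives $c_B\asymp(r/N)^k$. This is $5^{-k}$ on the Sierpinski gasket, $14^{-k}$ on the hexagasket, and $(7/90)^k$ on the level 3 gasket.

\medskip
The next result needs no restriction on the weights.

\begin{theorem}\label{asym}
Assume (A) or (B). Suppose that $\Delta u=f$ in a neighborhood of $x$ and that $f$ is continuous at $x$. Then for small $t$
\[
\left|\frac{M_{B_t(x)}(u)-u(x)}{c_{B_t(x)}}-f(x)\right|\le\sup_{B_t(x)}|f-f(x)| ,
\]
and the right side tends to $0$ as $t\to0$. In particular, in case (A), \eqref{goal} holds for every $u\in\dom\Delta$ and every $x\in K\setminus V_0$.
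\end{theorem}

\begin{proof}
By \eqref{exact} and \eqref{cB}, the quotient is the average of $f$ over $B_t(x)$ with respect to the positive measure $w_t\,d\mu$. Apply Theorem \ref{main}(b).
\end{proof}

On p.c.f.\ sets there is a converse. Here and below, $g$ and $G$ denote the Green's function and Green's operator of $K\setminus V_0$. Thus $\dom\Delta$ consists of the functions $h-Gf$, with $h$ harmonic in $K\setminus V_0$ and $h,f\in C(K)$.

\begin{theorem}\label{conv}
Assume (A), and let $u,f\in C(K)$. If
\[
\lim_{t\to0}\frac{M_{B_t(x)}(u)-u(x)}{c_{B_t(x)}}=f(x)\quad\text{for every }x\in K\setminus V_0,
\]
then $u\in\dom\Delta$ and $\Delta u=f$.
\end{theorem}

\begin{proof}
Let $h$ be the harmonic function equal to $u$ on $V_0$, and put $q=u-h+Gf$. By Theorem \ref{asym}, for $\varepsilon>0$ the corresponding limit for $\pm q-\varepsilon G1$ equals $\varepsilon$ at every point of $K\setminus V_0$. Since $c_B>0$, neither function attains its maximum in $K\setminus V_0$. Both vanish on $V_0$, so $|q|\le\varepsilon G1$. Hence $q=0$.
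\end{proof}

\section{p.c.f.\ fractals with arbitrary measures}

Let $K$ be a connected p.c.f.\ set with a regular harmonic structure, and let $\mu$ be any nonatomic Borel probability measure of full support. Harmonic functions, Green's functions and exit distributions do not depend on the measure. The domain of $\Delta_\mu$ consists of the functions
\[
u=h-\int g(\cdot,z)f(z)\,d\mu(z),
\]
with $h$ harmonic and $f=\Delta_\mu u\in C(K)$. In this section harmonic functions are defined on all of $K$, as in \cite{QS}, so they form a finite-dimensional space.

The proofs of Lemmas \ref{nondeg} and \ref{null} are no longer available. We use Lyapunov's convexity theorem instead, in the following form \cite{Li}: if $\Psi$ is an integrable $\mathbb R^n$-valued function on a finite nonatomic measure space and $0\le\rho\le1$, then $\int\rho\Psi=\int_A\Psi$ for some measurable set $A$. The neighborhoods obtained in this way are not canonical, and we do not claim that they are connected.

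\begin{theorem}\label{any}
Every $x\in K\setminus V_0$ has Borel mean value neighborhoods $B_1\supset B_2\supset\cdots$ such that $\diam B_k\to0$, $c_{B_k}>0$, and
\[
\lim_{k\to\infty}\frac{M_{B_k}(u)-u(x)}{c_{B_k}}=\Delta_\mu u(x)\quad\text{for all }u\in\dom\Delta_\mu .
\]
\end{theorem}

\begin{proof}
Let $\Phi$ be the vector-valued function with components $h_i-h_i(x)$, where the $h_i$ form a basis of the harmonic functions. The linear span of $\Phi(D(x,r))$ decreases as $r\downarrow0$, so it equals a fixed space $E$ for all small $r$. Fix such an $r$, with the closure of $\Omega=D(x,r)$ disjoint from $V_0$. Call a bounded Borel function $\varphi\ge0$ \emph{admissible} if it vanishes off $\Omega$ and near $x$.

\smallskip
\noindent\textbf{Claim.} \emph{The vectors $\int\varphi\Phi\,d\mu$, with $\varphi$ admissible, fill out $E$.}
\smallskip

These vectors form a convex cone in $E$. If it is not all of $E$, some nonzero linear functional $\ell$ on $E$ is nonnegative on it. Since $\mu$ has full support, the harmonic function $\ell\circ\Phi$ is nonnegative on $\Omega$. It vanishes at $x$, hence near $x$ by the Harnack inequality of Section 2. So $\ell=0$ on $E$, a contradiction.

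By the claim there are finitely many admissible $\varphi_j$ such that every $e\in E$ equals $\sum_ja_j\int\varphi_j\Phi\,d\mu$ with $0\le a_j\le C|e|$.

Let $O=D(x,r/2)$, and let $\nu$ be the law of $X_{\tau_O}$ under $\PP_x$. Then $\int\Phi\,d\nu=0$. By Lemma \ref{pot}(a) and continuity,
\begin{equation}\label{sweep}
g(x,z)-\int g(y,z)\,d\nu(y)=g_O(x,z)\qquad(z\in K).
\end{equation}
Since $\mu$ has full support, there are admissible $f_n$ with $f_n\mu\to\nu$ weakly. Put $L_n=\sup f_n+\sum_j\sup\varphi_j$. Choose a ball $D_n\subset\Omega$ about $x$ on which $f_n$ and all the $\varphi_j$ vanish, and with $L_n\mu(D_n)\le1/n$. Then $\int(f_n+L_n1_{D_n})\Phi\,d\mu\to0$. So there are $a_{j,n}\ge0$, tending to $0$, such that
\[
\rho_n=\frac1{L_n}\Big(f_n+L_n1_{D_n}+\sum_ja_{j,n}\varphi_j\Big)
\]
satisfies $\int\rho_n\Phi\,d\mu=0$. For large $n$ we have $0\le\rho_n\le1$, with $\rho_n=1$ on $D_n$. Also $L_n\rho_n\mu\to\nu$ weakly.

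Split $\Omega\setminus D_n$ into finitely many Borel sets of diameter at most $1/n$. On each of them apply Lyapunov's theorem to $\rho_n$ and $\Psi=(1,\Phi)$. Let $A_n$ be the union of $D_n$ and the resulting sets. Then $A_n$ is a neighborhood of $x$ with $\int_{A_n}\Phi\,d\mu=0$, so it is a mean value neighborhood. Moreover, $\mu|_{A_n}/\mu(A_n)\to\nu$ weakly. As $g$ is continuous on $K\times K$, \eqref{sweep} shows that
\[
k_n(z)=g(x,z)-M_{A_n}(g(\cdot,z))\longrightarrow g_O(x,z)\quad\text{uniformly in }z.
\]

For $u\in\dom\Delta_\mu$ with $f=\Delta_\mu u$, we have $M_{A_n}(u)-u(x)=\int k_nf\,d\mu$. In particular $c_{A_n}=\int k_n\,d\mu$. Let $b=\int g_O(x,\cdot)\,d\mu>0$ and $0<\varepsilon\le\frac12$. Take $B=A_n$ with $n$ so large that $\|k_n-g_O(x,\cdot)\|_\infty\le\varepsilon b$. Then $c_B\ge b/2$, and for all such $u$
\[
\left|\frac{M_B(u)-u(x)}{c_B}-f(x)\right|\le2\sup_\Omega|f-f(x)|+4\varepsilon\|f\|_\infty .
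\]
Repeat the construction with $r\to0$ and $\varepsilon\to0$, choosing each $\Omega$ inside the preceding set $B$.
\end{proof}

\noindent\textbf{Remark.} The hypothesis that $\mu$ is nonatomic cannot be dropped. Take $K=[0,1]$ and $x=\frac12$, and enumerate the other rationals in $(0,1)$ as $y_n$. Give $y_n$ a positive mass $\varepsilon_n$, with $\sum\varepsilon_n=1$ and with $b_n=\varepsilon_n|y_n-x|$ satisfying $b_{n+1}\le b_n/3$. For any neighborhood $B$ of $x$, the integral $\int_B(y-x)\,d\mu(y)$ is a nonempty sum of terms $\pm b_n$, whose first term dominates the rest. So $x$ has no mean value neighborhood.

\section{The hexagasket}

We finish by showing that the neighborhoods of \cite[Section 5]{QS} cannot be used in Theorems \ref{size} and \ref{asym}.

Let $K$ be the hexagasket, with $V_0=\{q_0,q_1,q_2\}$, $r_i=3/7$, $\mu_i=1/6$, and unit conductances on $V_0$. Its first graph is the Star of David. This graph has six inner vertices and six tips, namely the $q_i$ and the points $s_i$ opposite to them.

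Let $C=F_\omega(K)$ be a cell of level $k$ disjoint from $V_0$. Suppose that its vertices $p_0,p_1$ are junction points and $p_2$ is not. Every open set contains such cells of arbitrarily high level. By symmetry we may assume $p_i=F_\omega q_i$. A harmonic function $h$ has zero normal derivative at $p_2$, so
\[
h(x)=a(x)h(p_0)+(1-a(x))h(p_1)\qquad(x\in C),
\]
where $a$ is harmonic on $C$ with values $1,0,\frac12$ at $p_0,p_1,p_2$.

In Case 2 of the proof of \cite[Theorem 5.1]{QS}, one attaches to $C$ a piece of the neighboring cell at $p_0$ or at $p_1$, cut off by a line. This gives a continuous one-parameter family of sets. The mean of $h$ over such a set is $a'h(p_0)+(1-a')h(p_1)$, where $a'$ is a continuous one-to-one function of the parameter with range $[0,1]$. The neighborhood of $x$, which we denote by $Q_k(x)$, is the member with $a'=a(x)$. In particular, $Q_k(x)=C$ when $a(x)=\frac12$, and $M_{Q_k(x)}(u)$ is continuous in $x\in C$ for continuous $u$.

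\begin{theorem}\label{hex}
(a) We have $c_{Q_k(x)}=\frac1{18}14^{-k}$ at $x=p_2$, and $c_{Q_k(x)}=-\frac1{63}14^{-k}$ at $x=F_\omega s_2$. Consequently $c_{Q_k(x^*)}=0$ for some $x^*\in C$.

(b) For every $x$ in a residual subset of $K$, either $c_{Q_k(x)}=0$ for infinitely many $k$, or there is $u\in\dom\Delta$, with $\Delta u$ Lipschitz in the Euclidean metric, for which the sequence $(M_{Q_k(x)}(u)-u(x))/c_{Q_k(x)}$ is unbounded.
\end{theorem}

\begin{proof}
(a) By symmetry, $G1$ has a common value $A$ at the inner vertices and a common value $S$ at the $s_i$. The level one spline at a vertex has integral $\frac1{18}$ over each cell containing that vertex. Testing the equation for $G1$ against these splines gives
\[
\tfrac73\cdot2(S-A)=\tfrac1{18},\qquad\tfrac73(2A-S)=\tfrac19 ,
\]
so $A=\frac5{84}$ and $S=\frac1{14}$. On each first level cell, $G1$ differs from its spline interpolant by a copy of $\frac1{14}G1$. Hence
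\[
\int G1\,d\mu=\tfrac69A+\tfrac3{18}S+\tfrac1{14}\int G1\,d\mu,\qquad\text{so}\qquad\int G1\,d\mu=\tfrac1{18}.
\]

Let $\psi_i$ be the harmonic function with $\psi_i(q_j)=\delta_{ij}$. At the three pairs of inner vertices, in order of distance from $q_2$, the function $\psi_2$ takes the values $\frac47,\frac27,\frac17$, and $\psi_2(s_2)=\frac17$. Since $\mathcal E(\psi_2,\psi_2)=2$ and $\int\psi_2\,d\mu=\frac13$, the function
\[
T=G1+\tfrac16\psi_2
\]
has $\Delta T=-1$ and zero normal derivative at $q_2$. Its values are
\[
T(q_2)=\tfrac16,\qquad T(s_2)=\tfrac2{21},\qquad\int T\,d\mu=\tfrac19 .
\]

If $\Delta v=1$ on $K$, then $v$ has zero normal derivative at $p_2$. Therefore
\[
14^k\,v\circ F_\omega=-T+b_0+b_1(\psi_0-\psi_1)
\]
for some constants $b_0,b_1$. The function $\psi_0-\psi_1$ has mean zero and vanishes at $q_2$ and $s_2$. For $z\in\{q_2,s_2\}$ and $x=F_\omega z$ we have $a(x)=\frac12$, so $Q_k(x)=C$ and
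\[
c_{Q_k(x)}=14^{-k}\big(T(z)-\tfrac19\big).
\]
This gives the two values. The point $x^*$ exists because $C$ is connected and $c_{Q_k(x)}$ is continuous in $x$.

(b) On the Banach space of Lipschitz functions, define the bounded functionals
\[
N_{k,x}(f)=Gf(x)-M_{Q_k(x)}(Gf).
\]
The measure $\delta_{x^*}$ differs from the normalized restriction of $\mu$ to $Q_k(x^*)$. By Lemma \ref{pot}(c) and the density of Lipschitz functions, $N_{k,x^*}(f)\ne0$ for some Lipschitz $f$. By continuity, for every $j$ the inequality
\begin{equation}\label{bad}
\|N_{k,x}\|>j\,|c_{Q_k(x)}|
\end{equation}
holds for all $x$ in a nonempty open subset of $C\setminus\{p_0,p_1,p_2\}$. Hence the set of $x$ satisfying \eqref{bad} for some $k\ge j$ contains a dense open subset of $K$. Let $x$ belong to all these sets and not be a vertex. If $c_{Q_k(x)}\ne0$ for all large $k$, then the functionals $N_{k,x}/c_{Q_k(x)}$ have unbounded norms. The uniform boundedness principle gives a Lipschitz $f$ on which they are unbounded, and we take $u=-Gf$.
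\end{proof}

\end{document}
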